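\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Optimal constants and Lipschitz transport]{Optimal constants and dimension-free Lipschitz transport under a quadratic Lyapunov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Guillin and Wu derived Talagrand's inequality from a quadratic Lyapunov condition, and the logarithmic Sobolev inequality when the Bakry--\'Emery curvature is also bounded below. We determine the best constants in both implications, up to a universal factor. In Euclidean space we show that the same two hypotheses make the measure the image of a Gaussian measure under a map whose Lipschitz constant does not depend on the dimension.
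\end{abstract}

\maketitle

\section{\bf Introduction and main results.}

Talagrand's transportation inequality and the logarithmic Sobolev inequality owe much of their usefulness to the fact that their constants need not depend on the dimension. Lyapunov functions are a convenient way to prove them, but the constants obtained in this way depend on local features of the measure. This note asks what the Lyapunov condition gives by itself. We first fix the notation.

Let $E$ be a complete connected Riemannian manifold with distance $d$, and let $\mu=e^{-V}dx/Z$ be a probability measure with $V\in C^2$. Write $\LL=\Delta-\nabla V\cdot\nabla$ and $\EE(f)=\int|\nabla f|^2d\mu$. For a probability measure $\nu=g^2\mu$ with $g\ge0$, the relative entropy is $H(\nu|\mu)=\int g^2\log g^2d\mu$ and the Fisher information is $I(\nu|\mu)=\EE(g)$. With $W_2$ the quadratic Wasserstein distance, we denote by $C_P$, $C_T$ and $C_{LS}$ the best constants in
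$$\Var_\mu(f)\le C_P\,\EE(f),\qquad W_2^2(\nu,\mu)\le 2C_T\,H(\nu|\mu),\qquad H(\nu|\mu)\le 2C_{LS}\,I(\nu|\mu).$$
Otto and Villani \cite{OV} proved that $C_P\le C_T\le C_{LS}$.

Cattiaux, Guillin and Wu \cite{CGW} showed that $C_T<\infty$ if there are $W\ge1$, $x_0\in E$ and $b,c>0$ with
\begin{equation}\label{lyap}
\LL W\le\big(b-c\,d^2(\cdot,x_0)\big)W,
\end{equation}
and that $C_{LS}<\infty$ if moreover, for some $K\ge0$,
\begin{equation}\label{curv}
\Ric+\Hess V\ge-K.
\end{equation}
They use \eqref{lyap} through its integrated form: for every locally Lipschitz $f\in L^2(\mu)$,
\begin{equation}\label{U}
\int d^2(\cdot,x_0)f^2\,d\mu\le\frac1c\,\EE(f)+R^2\int f^2d\mu,\qquad R:=\sqrt{b/c}.
\end{equation}

The qualitative content of these conditions is now well understood. Allowing any positive $W$, Liu proved that \eqref{lyap} is equivalent to the inequality $W_2^2\le CI$ \cite{Liu2}, and that under \eqref{curv} it is equivalent to the logarithmic Sobolev inequality \cite{Liu1}. The quantitative side is less clear. The bounds on $C_{LS}$ in \cite{CGW,Liu1}, and the versions used for metastability \cite{MeS} and for sampling \cite{RRT}, contain $C_P$. When $C_P$ is itself estimated by the Lyapunov method \cite{BBCG}, the Poincar\'e constant of $\mu$ on a ball appears.

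One can also ask for more than a functional inequality. Let $\gamma_N$ be the standard Gaussian measure on $\R^N$. If $\mu$ is the image of $\gamma_N$ under an $L$-Lipschitz map, then $C_{LS}\le L^2$, and $\mu$ also inherits Gaussian isoperimetry and lower bounds on all the eigenvalues of $-\LL$ \cite{Mil}. On $\R^n$, dimension-free bounds on $L$ are known for uniformly convex $V$ \cite{Caf,KM}, for Lipschitz perturbations of such potentials \cite{FMS,BP}, for potentials that are uniformly convex at large distances \cite{CCE}, and under \eqref{curv} for measures with bounded convex support \cite{MS,Gw}. Conditions \eqref{lyap} and \eqref{curv} allow $V$ to be non-convex at every scale. An example from \cite{CGW} is $V=r^2(2+\sin k\theta)$ outside the unit disc, with $k\ge4$.

The following theorem addresses both questions. Throughout, $A$ and $a$ denote positive universal constants, which may change from line to line, and
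$$\Psi(K,R):=\frac{R^2}{(1+KR^2)^{3/2}}\;e^{KR^2/2}.$$

\begin{theorem}\label{main}
Assume the Lyapunov condition \eqref{lyap}, or only \eqref{U}.

\noindent 1) We have
\begin{equation}\label{CT}
C_T\le A\Big(\frac1{\sqrt c}+C_P+R\sqrt{C_P}\Big).
\end{equation}

\noindent 2) If \eqref{curv} holds, then
\begin{equation}\label{CLS}
C_{LS}\le A\Big(\frac1{\sqrt c}+\frac Kc+\Psi(K,R)\Big).
\end{equation}

\noindent 3) If \eqref{curv} holds and $E=\R^n$, then $\mu$ is the image of $\gamma_N$, for some $N\le\Theta n$, under a map $T:\R^N\to\R^n$ with
\begin{equation}\label{Lip}
\Lip(T)\le\Theta\,\big(R+c^{-1/4}\big)\,e^{\Theta KR^2}.
\end{equation}
Here $\Theta$ depends only on $\max(1,K/\sqrt c)$.

Apart from the value of $A$, the bounds \eqref{CT} and \eqref{CLS} are optimal for every value of the parameters.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Parts 2) and 3) are the main results. Their bounds involve only $b$, $c$ and $K$. The upper bound in 1) can also be extracted from the argument of \cite{Liu2} combined with \cite{GLWW}. We give a short proof and show that it cannot be improved.
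\item The limit $c\to\infty$ with $R$ fixed corresponds to measures carried by a ball of radius $R$. Then \eqref{CLS} becomes the sharp estimate known for diameter $2R$ (see \cite{Cal}), and \eqref{Lip} takes the form of the bound of Mikulincer and Shenfeld \cite{MS}.
\item If $K\le\sqrt c$, then $\Theta$ is universal, and \eqref{Lip} is optimal apart from the value of $\Theta$. This follows from Proposition \ref{sharp}, since in that case $KR^2\le1$ or $R\ge c^{-1/4}$.
\end{enumerate}
\end{remark}

Section \ref{secex} contains two applications and the examples that prove optimality. The upper bounds are proved in Section \ref{secproof}. Section \ref{secrem} lists what remains open.

\section{Consequences and examples}\label{secex}

\subsection*{Dissipative potentials}
The hypotheses below are those commonly used for Langevin algorithms, as in \cite{RRT}, except that no upper bound on the Hessian is required.

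\begin{corollary}
On $\R^n$, suppose that $\Hess V\ge-K$ and $x\cdot\nabla V\ge m|x|^2-\beta$, with $m>0$ and $\beta\ge0$. Put $r^2=(n+\beta)/m$. Then $C_{LS}\le A\Psi(K,r)$. Moreover $\mu$ is a $\Theta re^{\Theta Kr^2}$-Lipschitz image of a standard Gaussian measure, where $\Theta$ depends only on $K/m$.
\end{corollary}

\begin{proof}
For $0<\theta<1$, the function $W=e^{\theta m|x|^2/2}$ satisfies \eqref{lyap} with $c=\theta(1-\theta)m^2$ and $R^2=r^2/(1-\theta)$. Note that $1/m\le r^2$. The choice $\theta=1/(2+Kr^2)$ gives $KR^2\le Kr^2+1$ and
$$c^{-1/2}+K/c\le Ar^2(1+Kr^2)^2\le A\Psi(K,r).$$
This proves the first claim. For the second, take $\theta=1/2$.
\end{proof}

\subsection*{Comparison with Bobkov's theorem}
Bobkov \cite{Bob} proved that a log-concave measure with $\int e^{|x|^2/\sigma^2}d\mu\le2$ satisfies $C_{LS}\le A\sigma^2$. This estimate comes from a change of variables.

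\begin{corollary}
On $\R^n$, suppose that $\Hess V\ge-K$ and $C_{LS}\le C$, and put $v=\int|x|^2d\mu$. Then $\mu$ is a $\Theta\sqrt{C+v}\,e^{\Theta Kv}$-Lipschitz image of a standard Gaussian measure, where $\Theta$ depends only on $KC$. In particular, if $V$ is convex and $\int e^{|x|^2/\sigma^2}d\mu\le2$, the Lipschitz constant is at most $A\sigma$.
\end{corollary}

\begin{proof}
Herbst's argument for the function $|x|$ gives $\int e^{|x|^2/8C}d\mu\le e^{1+v/4C}$. By the variational formula for the entropy,
$$\frac1{8C}\int|x|^2f^2d\mu\le 2C\,\EE(f)+\Big(1+\frac v{4C}\Big)\int f^2d\mu.$$
This is \eqref{U} with $c=1/(16C^2)$ and $R^2=8C+2v$. For the last claim, use Bobkov's estimate and $v\le\sigma^2$.
\end{proof}

\subsection*{Optimality of the constants}
One-dimensional examples suffice.

\begin{proposition}\label{sharp}
Let $b,c,P>0$ and $K\ge0$. Among the measures on $\R$ that satisfy \eqref{lyap}:
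\begin{enumerate}
\item one has $C_P\le P$ and $C_T\ge a(c^{-1/2}+P+R\sqrt P)$;
\item one has $V''\ge-K$ and $C_{LS}\ge a(c^{-1/2}+K/c+\Psi(K,R))$;
\item one has $V''\ge-K$ and is not an $L$-Lipschitz image of any $\gamma_N$ unless $L\ge a(c^{-1/4}+Re^{KR^2/3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<r<r'<R$. We claim that, for $M$ large, every even $V$ with
\begin{equation}\label{wall}
V'(x)\ge M+2\sqrt c\,x\qquad(x\ge r)
\end{equation}
satisfies \eqref{lyap} with $x_0=0$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,r]$ and to $1$ on $[r',\infty)$. Let $W=e^U$, where $U$ is even, $U(0)=0$ and $U'=\sqrt c\,x\chi$ for $x\ge0$. Then, for $x\ge0$,
$$\LL W/W\le\sqrt c\,(\chi+x\chi'-Mx\chi)-cx^2\chi.$$
Since $\chi'=0$ wherever $\chi=0$, the first term is at most $b-cr'^2$ when $M$ is large. The claim follows. It is now enough to realize each term of the three lower bounds separately.

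\emph{The terms $c^{-1/2}$ and $c^{-1/4}$.} Let $V_0=\sqrt c\,x^2+2M\sqrt{r^2+x^2}$, which is convex and satisfies \eqref{wall}. A log-concave measure on the line has $C_P\le12\Var_\mu(x)$ \cite{Bob}, so $C_P\le P$ for $M$ large. Talagrand's inequality makes $e^{\alpha x^2}$ integrable for $\alpha<1/(2C_T)$. Hence $L^2\ge C_{LS}\ge C_T\ge1/(2\sqrt c)$.

\emph{The term $P$.} Add to $V_0$ the function $t\zeta$, where $\zeta\ge0$ is an even bump supported in $(-r,r)$ with $\zeta(0)>0$. The Poincar\'e constant is continuous in $t$ and tends to infinity. For some $t$ we get $C_T\ge C_P=P$.

\emph{The term $R\sqrt P$.} We may assume $P\le R^2$. Add to $\sqrt{1+x^2/s^2}$ an even convex function that vanishes on $[-R/2,R/2]$ and ensures \eqref{wall} with $r=3R/4$. The variance is at most $As^2$, so $C_P\le P$ for $s=a\sqrt P$. Conditioning on $[R/4,R/2]$ gives a measure with $W_2\ge R/4$ and $H\le AR/s$. Thus $C_T\ge aR\sqrt P$.

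\emph{The term $K/c$.} Let $V=V_0+Kt^2\zeta(|x|/t)$, where $\zeta$ is smooth and nondecreasing, $\zeta=0$ on $[0,1]$, $\zeta=1$ on $[4,\infty)$ and $\zeta''\ge-1$. Let $\nu$ have Lebesgue density $\phi^2(x-4t)$, with $\phi$ fixed, smooth and supported in $[0,1]$. For $t$ large, $H(\nu|\mu)\ge Kt^2$ and $I(\nu|\mu)\le Act^2$.

\emph{The remaining terms.} Adding even convex functions to $-Kx^2/2$ so as to ensure \eqref{wall}, we can approach in total variation the density $Z^{-1}e^{Kx^2/2}\one_{[-R,R]}$. Here $Z\ge aR(1+KR^2)^{-1}e^{KR^2/2}$. Put $s=R/\sqrt{1+KR^2}$. The function $x/s$, truncated at $\pm1$, has variance at least $a$ and energy at most $A/(sZ)$. So $C_{LS}\ge C_P\ge asZ\ge a\Psi(K,R)$. Finally, by Gaussian isoperimetry, an $L$-Lipschitz image of $\gamma_N$ has density at least $1/(L\sqrt{2\pi})$ at its median. So $L\ge aZ\ge aRe^{KR^2/3}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

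\subsection{Preliminary lemmas}

The first three lemmas are known.

\begin{lemma}[\cite{GLWW}]\label{WI}
If $W_2^2(\nu,\mu)\le4C^2I(\nu|\mu)$ for all $\nu$, then $C_T\le C$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and Lipschitz with $\mu(f)=0$, and let $f_t=\inf_y\{f(y)+d^2(\cdot,y)/2t\}$. Put $G(t)=\log\mu(e^{tf_t/C})$ and $\nu_t=e^{tf_t/C-G(t)}\mu$. The Hamilton--Jacobi equation gives
$$G'(t)=\frac{\nu_t(f_t)}C-\frac t{2C}\nu_t(|\nabla f_t|^2)\le\frac{W_2^2(\nu_t,\mu)}{2Ct}-\frac{2C}tI(\nu_t|\mu)\le0.$$
Hence $G(1)\le0$, which is the dual form of $C_T\le C$ \cite{BG}.
\end{proof}

\begin{lemma}[\cite{BR,BCR}; see also {\cite[Chapter 8]{BGL}}]\label{cap}
Let $B$ be the supremum of $p\log(e/p)/\EE(f)$, where $p=\mu(f=1)$, over all locally Lipschitz $f:E\to[0,1]$ with $p>0$ and $\mu(f=0)\ge1/2$. Then $aB\le C_{LS}\le AB$.
\end{lemma}

\begin{lemma}[Klartag {\cite[Theorem 1.2]{Kl}}]\label{needle}
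Assume \eqref{curv}, with $V$ smooth and $\dim E\ge2$. Let $\int\phi\,d\mu=0$ and $\int|\phi|(1+d(\cdot,x_0))d\mu<\infty$. Then $\mu=\int\mu_q\,\mathfrak m(dq)$, where for almost every $q$ we have $\int\phi\,d\mu_q=0$ and one of the following holds: $\mu_q$ is carried by a point, or $\mu_q$ is carried by a minimizing geodesic and has there a density $e^{-v}$ with respect to arc length, with $v''\ge-K$.
\end{lemma}

The other lemmas concern $\R^n$ and serve for part 3). We call a probability measure \emph{$\alpha$-convex} if its potential has Hessian at least $\alpha$. For $\alpha>0$, such a measure $\pi$ has $C_P\le C_T\le1/\alpha$. In particular, the squared distance between the means of $\nu$ and $\pi$ is at most $2H(\nu|\pi)/\alpha$.

The map in the next lemma is that of Kim and Milman \cite{KM}. See \cite{CEP} for other stability estimates on it.

\begin{lemma}\label{KM}
Let $\alpha>0$. To each $\alpha$-convex $\pi$ one can associate an $\alpha^{-1/2}$-Lipschitz map $S_\pi$ sending $\gamma_n$ to $\pi$, in such a way that
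$$\|S_\pi-S_{\pi'}\|_\infty\le\alpha^{-1}\Lip\big(\log(d\pi'/d\pi)\big).$$
\end{lemma}

\begin{proof}
By scaling, let $\alpha=1$. Take independent $X\sim\pi$ and $G\sim\gamma_n$, and put $X_s=sX+\sqrt{1-s^2}\,G$ for $0\le s<1$. The laws of $X_s$ solve the continuity equation with velocity
$$w_s(y)=\Ex[\dot X_s\mid X_s=y]=\frac{m_s(y)-sy}{1-s^2},\qquad m_s(y)=\Ex[X\mid X_s=y].$$
The law of $X$ given $X_s=y$ is $(1-s^2)^{-1}$-convex, and $\nabla m_s$ is $s/(1-s^2)$ times its covariance. Hence $-s/(1-s^2)\le\nabla w_s\le0$. The flow $S_s$ of $w$ is therefore well defined and $1$-Lipschitz, and it sends $\gamma_n$ to the law of $X_s$. Since $\int_0^1\|\dot X_s\|_{L^2}ds<\infty$, the maps $S_s$ converge in $L^2(\gamma_n)$ as $s\to1$. Being $1$-Lipschitz, they converge pointwise. Call the limit $S_\pi$.

Suppose that $\phi=\log(d\pi'/d\pi)$ is $\ell$-Lipschitz. The measures proportional to $e^{t\phi}\pi$, $0\le t\le1$, are $1$-convex. The $t$-derivative of the corresponding $m_s(y)$ is the conditional covariance of $X$ and $\phi(X)$. By the Poincar\'e inequality its norm is at most $(1-s^2)\ell$. So the velocities attached to $\pi$ and $\pi'$ differ by at most $\ell$. Since $\nabla w_s\le0$, the flows differ by at most $\ell s$.
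\end{proof}

We shall use the Markov chain known as the proximal sampler \cite{LST,CCSW}. Fix $\tau>0$ and a $(-1/2\tau)$-convex measure $\pi$. For $y\in\R^n$, the probability measure
$$\pi_y(dx)\propto e^{-|x-y|^2/2\tau}\pi(dx)$$
is $(1/2\tau)$-convex. One step of the \emph{$\pi$-chain} is
\begin{equation}\label{step}
x\longmapsto S_{\pi_y}(G'),\qquad y=x+\sqrt\tau\,G,
\end{equation}
where $G,G'$ are independent with law $\gamma_n$. By Lemma \ref{KM}, this is a Lipschitz function of $(x,G,G')$, with a constant depending only on $\tau$.

Let $Q$ denote convolution with the Gaussian of covariance $\tau\,\mathrm{Id}$. The transition operator of the chain is $P_\pi F=Q\hat F$, where $\hat F(y)=\pi_y(F)$. Since $\pi_y$ is the law of $X\sim\pi$ given $X+\sqrt\tau G=y$, the chain is reversible for $\pi$. Thus $k$ steps send $F\pi$ to $(P^k_\pi F)\pi$.

\begin{lemma}\label{grad}
Let $k\ge1$ and $F\ge0$, with $0<P_\pi^k(F^2)<\infty$ everywhere. Then
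$$|\nabla\log P_\pi^kF|^2\le\frac2\tau\log\frac{P_\pi^k(F^2)}{(P_\pi^kF)^2}.$$
\end{lemma}

\begin{proof}
We have $P^k_\pi F=Q\phi$, where $\phi$ is a Markov average of $F$, so that $Q(\phi^2)\le P^k_\pi(F^2)$. Tilt the Gaussian measure centred at $x$ by $\phi$. Its mean moves by $\tau\nabla\log Q\phi(x)$. By Jensen's inequality, the relative entropy of the tilt is at most $\log(Q(\phi^2)/(Q\phi)^2)(x)$. The Gaussian measure is $\tau^{-1}$-convex, and the bound on means recalled above concludes the proof.
\end{proof}

\begin{lemma}\label{drift}
Suppose moreover that, for all locally Lipschitz $f\in L^2(\pi)$,
\begin{equation}\label{Upi}
\int|x|^2f^2d\pi\le4\int|\nabla f|^2d\pi+2D\int f^2d\pi.
\end{equation}
For each $\varepsilon\in(0,1)$ there is $k=k(\varepsilon,\tau)$ such that the $\pi$-chain started at any $x$ satisfies $\Ex|X_k|^2\le\varepsilon|x|^2+C(\tau)D$.
\end{lemma}

\begin{proof}
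Let $\nu^j$ be the law of $X_j$, and put $m_j=\Ex|X_j|^2$, $H_j=H(\nu^j|\pi)$ and $I_j=I(\nu^j|\pi)$. Taking $f=1$ gives $\pi(|x|^2)\le2D$. By data processing and the convexity of relative entropy,
\begin{equation}\label{d1}
H_{j+1}\le H(\nu^jQ|\pi Q)\le\frac1{2\tau}\iint|z-z'|^2d\nu^j(z)d\pi(z')\le\frac{m_j+2D}\tau.
\end{equation}
In particular $H_1<\infty$, and $(H_j)_{j\ge1}$ is nonincreasing.

Let $\nu=F\pi$ have finite entropy, and define $\nu_y$ like $\pi_y$. The density of $\nu Q$ with respect to $\pi Q$ is $\hat F$, and $\tau\nabla\log\hat F(y)$ is the difference of the means of $\nu_y$ and $\pi_y$. The chain rule for entropy gives
$$H(\nu|\pi)-H(\nu Q|\pi Q)=\int H(\nu_y|\pi_y)\,d(\nu Q)(y)\ge\frac\tau4\int Q\Big(\frac{|\nabla\hat F|^2}{\hat F}\Big)d\pi\ge\frac\tau4\int\frac{|\nabla Q\hat F|^2}{Q\hat F}\,d\pi.$$
Hence $\tau I_j\le H_{j-1}-H_j$ for $j\ge2$, and \eqref{Upi} yields
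\begin{equation}\label{d2}
m_j\le\frac4\tau(H_{j-1}-H_j)+2D\le\frac4\tau(H_{j-1}-H_{j+1})+2D.
\end{equation}
Combining \eqref{d1} and \eqref{d2},
$$H_{j+1}-\frac{4D}\tau\le\frac4{4+\tau^2}\Big(H_{j-1}-\frac{4D}\tau\Big).$$
Iterate this from $H_1\le(|x|^2+2D)/\tau$, and apply \eqref{d2} once more.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Let $\nu=g^2\mu$ with $I=\EE(g)<\infty$. Put $m=\int(g^2-4)_+d\mu$ and $\nu'=(g^2\wedge4+m)\mu$. We have $(g^2-4)_+\le4(g-1)_+^2$. Since $\mu(g)\le1$, we also have $\int(g-1)_+^2d\mu\le\Var_\mu(g)\le C_PI$.

Move the excess $(g^2-4)_+\mu$ onto $m\mu$. Applying \eqref{U} to $(g-1)_+$ and to $1$, we get
$$W_2^2(\nu,\nu')\le8\int d^2(\cdot,x_0)(g-1)_+^2d\mu+2mR^2\le\Big(\frac8c+16R^2C_P\Big)I.$$
Next, every probability density $F$ satisfies $W_2^2(F\mu,\mu)\le4C_P\Var_\mu(F)$ (see \cite{Pey,Liu3}). Therefore
$$W_2^2(\nu',\mu)\le4C_P^2\,\EE(g^2\wedge4)\le64C_P^2I.$$
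The triangle inequality and Lemma \ref{WI} give \eqref{CT}. \qed

\subsection{Proof of Theorem \ref{main}(2)}
We may assume that $V$ is smooth, by uniform approximation of $V$ and $\Hess V$. We may assume that $\dim E\ge2$, by taking the product with a small circle. These operations change the constants in \eqref{curv} and \eqref{U}, as well as $C_{LS}$, as little as we wish.

Put $C_*=c^{-1/2}+K/c+\Psi(K,R)$, and note that $R^2\le AC_*$. By \cite{CGW}, $C_{LS}$ is finite, and so is the number $B$ of Lemma \ref{cap}. Choose an admissible $f$ such that
$$\frac\ell\lambda\ge\frac B2,\qquad\text{where}\quad p=\mu(f=1),\quad\ell=\log\frac ep,\quad\lambda=\frac{\EE(f)}p.$$
We must prove that $\ell/\lambda\le AC_*$.

Let $\nu_1=\phi_1\mu$ and $\nu_2=\phi_2\mu$ be the probability measures with densities proportional to $(3f-2)_+^2$ and $(1-3f)_+^2$. Then $\phi_1\le1/p$, $\phi_2\le2$ and $I(\nu_i|\mu)\le9\lambda$. By \eqref{U}, the second moments of $\nu_1$, $\nu_2$ and $\mu$ about $x_0$ are at most $R^2+9\lambda/c$. Hence \emph{every} coupling $(X,Y)$ of two of these measures satisfies
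\begin{equation}\label{moment}
\Ex\,d^2(X,Y)\le4R^2+\eta,\qquad\eta:=36\lambda/c.
\end{equation}

\emph{Case 1: $\lambda\ge cC_*$.} Let $p'=\mu(f\ge2/3)\le1/2$. The definition of $B$, applied to $\min(3f/2,1)$, gives $p'\log(e/p')\le\frac92p\ell$. With $t=p'/p$ this implies $t\le\frac92(1+\log t)$, so $p'\le Ap$. Thus $H(\nu_1|\mu)\ge\log(1/p')\ge a\ell$.

As in \cite{CGW}, we now use the HWI inequality $H\le2W_2\sqrt I+\frac K2W_2^2$ of \cite{OV} (see \cite[Chapter 9]{BGL} for manifolds). Together with \eqref{moment} it gives
$$\frac\ell\lambda\le A\Big(\frac R{\sqrt\lambda}+\frac1{\sqrt c}+\frac{KR^2}\lambda+\frac Kc\Big).$$
Since $\lambda\ge\max(\sqrt c,K)$, the right side is at most $AC_*$.

\emph{Case 2: $\ell\le2K\eta$.} Then $\ell/\lambda\le72K/c$.

\emph{Case 3: $\eta\le36C_*$ and $2K\eta\le\ell$.} We build a coupling of $\nu_1$ and $\nu_2$ under which the distance is unlikely to be small, and compare it with \eqref{moment}.

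Apply Lemma \ref{needle} to $\phi_1-\phi_2$, and put $m_q=\mu_q(\phi_1)=\mu_q(\phi_2)$. Since $\phi_1\phi_2=0$, we have $m_q=0$ when $\mu_q$ is carried by a point. Let $(X,Y)$ have the law
$$\int_{\{m_q>0\}}\frac{(\phi_1\mu_q)\otimes(\phi_2\mu_q)}{m_q}\,\mathfrak m(dq),$$
which couples $\nu_1$ and $\nu_2$.

Fix a geodesic $q$, identified with an interval. Put $\alpha=\phi_1e^{-v}$, $\beta=\phi_2e^{-v}$ and $\EE_q=\int|\nabla f|^2d\mu_q$. Take $x,y$ with $\theta:=\min(\alpha(x),\beta(y))>0$, and let $r=|x-y|$. Then
$$f(x)-f(y)\ge\frac13,\qquad e^{v(x)}\le\frac1{p\theta},\qquad e^{v(y)}\le\frac2\theta.$$
By the Cauchy--Schwarz inequality and $v''\ge-K$,
\begin{equation}\label{CS}
\frac19\le\EE_q\int_{[x,y]}e^v\le\EE_q\,\frac{2er}{p\theta}\int_0^1e^{-\ell s+Kr^2s(1-s)/2}ds.
\end{equation}
Let $u=(r^2-2\eta)_+$. Since $2K\eta\le\ell$, the exponent is at most $-\ell s/2+Kus(1-s)/2$. Splitting the integral at $s=1/4$, we bound it by
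$$\frac2\ell e^{3Ku/32}+e^{-\ell/8}\int_0^1e^{Kus(1-s)/2}ds\le\frac A\ell\,g(u),\qquad g(u):=\frac{e^{Ku/8}}{\sqrt{1+Ku}}.$$
So \eqref{CS} gives, for all $x,y$ at distance $r$,
$$\min(\alpha(x),\beta(y))\le\frac{A\EE_q}{p\ell}\,r\,g\big((r^2-2\eta)_+\big).$$
Now $\alpha\beta\le(\alpha+\beta)\min(\alpha,\beta)$. Hence $m_q^{-1}\int\alpha(x)\beta(x\pm r)dx$ is at most twice the right side. Integrate in $q$, using $\int\EE_q\,\mathfrak m(dq)=p\lambda$. We find that $\xi=d^2(X,Y)-2\eta$ has on $[-2\eta,\infty)$ a density bounded by $A(\lambda/\ell)\,g(u_+)$ at the point $u$.

Put $\omega=R^2/(1+KR^2)$ and $S=4R^2+\omega$. For $0\le u\le S$ we have $g(u)\le Ag(S)e^{-K(S-u)/16}$. Since $K\omega\le1$, it follows that
$$\int_0^S(S-u)g(u)\,du\le A\omega^2g(S)\le A\omega\,\Psi(K,R).$$
By \eqref{moment}, $\Ex\xi\le4R^2-\eta$. Therefore
$$\omega+\eta\le\Ex(S-\xi)_+\le A\,\frac\lambda\ell\,\big(\eta(R^2+\eta)+\omega\Psi(K,R)\big)\le A\,\frac\lambda\ell\,(\omega+\eta)\,C_*.$$
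This proves $\ell/\lambda\le AC_*$ in the last case. \qed

\subsection{Proof of Theorem \ref{main}(3)}
Running the $\mu$-chain does not suffice: it reaches $\mu$ only in the limit, while its Lipschitz constant may grow exponentially. Instead we first produce, in a bounded number of steps, a measure with heavier tails than $\mu$. We then remove the excess by a continuous version of rejection sampling, in which a rejected point is pushed towards the origin with a force proportional to the margin of its rejection. What remains is a log-Lipschitz error, which can be corrected on the Gaussian side.

\emph{Step 0: normalization.} Inequality \eqref{U} remains true if $c$ is decreased with $R$ fixed. Replace $c$ by $c'=\min(c,\max(K^2,R^{-4}))$, move $x_0$ to the origin, and dilate by $c'^{1/4}$. Put
$$\kappa=\max(1,K/\sqrt c),\qquad D=\max(1,KR^2).$$
The new measure, still called $\mu$, is $(-\kappa)$-convex and satisfies
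\begin{equation}\label{Un}
\int|x|^2f^2d\mu\le\EE(f)+D\int f^2d\mu.
\end{equation}
From now on, $C,C_1,C_2$ denote constants depending only on $\kappa$. Since $c'^{-1/4}\le R+c^{-1/4}$, it is enough to find a map with $N\le Cn$ and $\Lip(T)\le e^{CD}$.

Let $\tau=1/(2\kappa+2)$ and $\rho(x)=\sqrt{D+|x|^2}$. The function $\rho$ is convex and $1$-Lipschitz. For $\lambda\ge0$, let $\mu_\lambda\propto e^{-\lambda\rho}\mu$ and let $P_\lambda$ be the transition operator of the $\mu_\lambda$-chain. By Lemma \ref{drift} there is $k$, depending only on $\kappa$, with
\begin{equation}\label{contr}
P_0^k\rho\le\rho/6+C\sqrt D.
\end{equation}
Let $\Phi(x,\lambda,z)$ be the position of the $\mu_\lambda$-chain after $k$ steps \eqref{step}, started at $x$ and driven by the noise $z\in\R^{2kn}$. By Lemma \ref{KM}, $\Phi$ is $M$-Lipschitz in the three variables jointly, where $M\ge1$ depends only on $\kappa$. Fix
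$$\delta=1/(21M^2+2).$$

\emph{Step 1: a measure with heavier tails.} Apply \eqref{Un} to $f=e^{\delta\min(|x|^2,t)/2}$. This gives $\frac34\int|x|^2f^2d\mu\le D\int f^2d\mu$, so at least half of the mass of $f^2\mu$ lies in $\{|x|^2\le3D\}$. Letting $t\to\infty$, we see that $e^{\delta|x|^2}\mu$ is finite. Let $\pi$ be its normalization. It is $(-1/2\tau)$-convex. It satisfies \eqref{Upi}, as one sees by applying \eqref{Un} to $fe^{\delta|x|^2/2}$, first for compactly supported $f$ and then by cutting off.

Let $F=e^{-|x|^2/2\tau}$. By Jensen's inequality and Lemma \ref{drift}, there is $k_1$, depending only on $\kappa$, such that $u=-\log P_\pi^{k_1}F$ satisfies
$$0\le u\le\delta|x|^2+C_1D.$$
Since $F^2\le F$, Lemma \ref{grad} gives $|\nabla u|^2\le2u/\tau$. Hence $h=\delta|x|^2+C_1D-u$ satisfies
\begin{equation}\label{h}
0\le h\le\delta\rho^2+C_1D,\qquad|\nabla h|\le C\rho.
\end{equation}
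The measure $\pi_0\propto F\pi$ is the image of $\gamma_n$ under $S_{\pi_0}$. Start the $\pi$-chain from it, and let $X$ be its position after $k_1$ steps. Then $X$ is a $C$-Lipschitz function of a standard Gaussian vector of dimension $(2k_1+1)n$. Its law is proportional to $(P_\pi^{k_1}F)\pi$, that is, to $e^h\mu$.

\emph{Step 2: removing the excess.} Take independent $G\sim\gamma_2$ and $G'\sim\gamma_{2kn}$, independent of $X$, and define
$$\Lambda=\frac{\big(h(X)-|G|^2/2\big)_+}{\rho(X)},\qquad Y=\Phi(X,\Lambda,G').$$
Where $\Lambda>0$ we have $|G|\le\sqrt{2h(X)}\le C\rho(X)$. Together with \eqref{h}, this shows that $\Lambda$ is a $C$-Lipschitz function of $(X,G)$. So the law of $Y$ is the image of $\gamma_N$ under a $C$-Lipschitz map $T_1$, with $N=(2k_1+2k+1)n+2$.

The variable $|G|^2/2$ is exponential with mean $1$. Therefore the law of $(X,\Lambda)$ is proportional to
$$\mu(dx)\,\delta_0(d\lambda)+\rho\,e^{\lambda\rho}\one_{\{0<\lambda\rho\le h\}}\,\mu(dx)\,d\lambda.$$
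By reversibility of $P_\lambda$ with respect to $e^{-\lambda\rho}\mu$, the law of $Y$ is proportional to $(1+J)\mu$, where
$$J=\int_0^\infty j_\lambda\,d\lambda,\qquad j_\lambda=e^{-\lambda\rho}P_\lambda^kF_\lambda,\qquad F_\lambda=\rho\,e^{2\lambda\rho}\one_{\{\lambda\rho\le h\}}.$$

\emph{Step 3: the function $\log(1+J)$ is $C\sqrt D$-Lipschitz.} If $\lambda\rho\le h$, then $\lambda\le\delta\rho+C_1\sqrt D$ by \eqref{h}. So the indicator in $F_\lambda$ is at most $\exp(\frac\lambda\delta(\delta\rho+C_1\sqrt D-\lambda))$, and
\begin{equation}\label{F}
F_\lambda\le\rho\,e^{3\lambda\rho}\exp\big(C\lambda\sqrt D-\lambda^2/\delta\big).
\end{equation}
Fix $x$ and let $\xi=\rho(\Phi(x,\lambda,G'))$. This is an $M$-Lipschitz function of $G'$. Comparing with $\lambda=0$ and using \eqref{contr}, we have $\Ex\xi\le\rho(x)/6+C\sqrt D+M\lambda$. Gaussian concentration gives
$$\|\xi\|_4\le C(\rho(x)+\lambda),\qquad\|e^{3\lambda\xi}\|_4\le e^{3\lambda\Ex\xi+18M^2\lambda^2}\le e^{\lambda\rho(x)/2+C\lambda\sqrt D+21M^2\lambda^2}.$$
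By H\"older's inequality, \eqref{F} and the choice of $\delta$,
\begin{equation}\label{L2}
j_\lambda\le e^{-\lambda\rho}\big(P^k_\lambda(F_\lambda^2)\big)^{1/2}\le C(\rho+\lambda)\,e^{-\lambda\rho/2+C\lambda\sqrt D-2\lambda^2}\le e^{-\lambda^2}\,\bar\jmath_\lambda,
\end{equation}
where $\bar\jmath_\lambda=e^{C_2D}\rho\,e^{-\lambda\rho/2}$. Note that $\int_0^\infty\bar\jmath_\lambda\,d\lambda=2e^{C_2D}$ at every point.

Each $j_\lambda$ is either identically zero, or positive and smooth. In the second case \eqref{L2} shows that $\lambda^2\le\log(\bar\jmath_\lambda/j_\lambda)$. Lemma \ref{grad} and \eqref{L2} then give
$$|\nabla j_\lambda|\le j_\lambda\big(\lambda+|\nabla\log P_\lambda^kF_\lambda|\big)\le Cj_\lambda\sqrt{\log(\bar\jmath_\lambda/j_\lambda)}.$$
The right side is at most $C\bar\jmath_\lambda$, so $J$ may be differentiated under the integral sign. Apply Jensen's inequality to the probability measure $j_\lambda d\lambda/J$ and the concave function $\sqrt{\log t}$, $t\ge1$. We obtain
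$$|\nabla J|\le CJ\sqrt{\log(2e^{C_2D}/J)}\le C\sqrt D\,(1+J).$$

\emph{Step 4: conclusion.} The map $T_1$ sends the probability measure $\gamma'\propto(1+J\circ T_1)^{-1}\gamma_N$ to $\mu$. By Step 3, $\log(d\gamma'/d\gamma_N)$ is $\ell$-Lipschitz with $\ell=C\sqrt D$. Fathi, Mikulincer and Shenfeld \cite[Theorem 1]{FMS} proved that such a measure is the image of $\gamma_N$ under a map $T_2$ with $\Lip(T_2)\le e^{10(\ell+\ell^2)}$, whatever $N$ is. Then $T=T_1\circ T_2$ sends $\gamma_N$ to $\mu$, and $\Lip(T)\le e^{CD}$. \qed

\section{Further remarks}\label{secrem}

\subsection{The constant and the source in part 3)}
Unlike \eqref{CT} and \eqref{CLS}, the bound \eqref{Lip} is not shown to be optimal in the whole range of parameters. The proof gives a $\Theta$ that grows very fast with $K/\sqrt c$, and we do not know the true growth. Nor do we know whether one can take $N=n$ while keeping a dimension-free constant. The map $T$ is not injective, and nothing is claimed about the Brenier map.

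\subsection{Manifolds}
Parts 1) and 2) hold on every complete manifold, whereas part 3) uses the Euclidean structure to write a step of a reversible chain as a Lipschitz function of Gaussian noise. Curved spaces present real obstructions. Dudarov and Mikulincer \cite{DM} construct a weighted surface with Bakry--\'Emery curvature at least $1/2$ that is not a Lipschitz image of $\gamma_2$.

\end{document}
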